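\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Locating the Modes of a Dissipative One-Dimensional Random Medium\\ from the Phase of the Reflected Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The depth $x$ of a localized mode in an open 1D random medium can be inferred from the width of its dip in the reflection spectrum, with an error $(2xl_{loc})^{1/2}$. We show that the depth is also given by half the wave velocity times the group delay of the reflected wave, averaged around the resonance with a universal weight. The error then falls to order $x^{1/4}l_{loc}^{3/4}$, with an explicit coefficient. We prove that no processing of a noisy spectrum can improve the exponent $1/4$, or reduce the error by more than a factor of $2.62$. The results are derived for a half-infinite, weakly scattering medium in the limit $x\gg l_{loc}$.
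\end{abstract}

\maketitle

Disordered layer stacks, fibers and waveguides contain natural high-$Q$ cavities, which can serve as filters, absorbers or lasers. To pump or tune such a cavity one must know where it is, and usually only the reflected wave is accessible. Bliokh \textit{et al.}~\cite{B06} found that weak absorption leaves the modes visible as dips in reflection, and proposed to retrieve the position of a mode from the width and depth of its dip. Their rule regards the mode as a cavity behind a barrier of typical transparency $\exp(-x/l_{loc})$ \cite{B04}, a picture developed further in \cite{B12}. An actual barrier deviates from the typical one, because the logarithm of a mode envelope performs a random walk with drift \cite{Shape}. Later studies have determined the statistics of narrow resonances \cite{Klopp} and the mean density of resonance widths \cite{FM,F26}, and have located an embedded reflector from dwell times \cite{Reflector}. To our knowledge, none removes the error caused by the randomness of the barrier in a given sample.

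This letter shows that most of this error can be removed, and that the remainder is unavoidable up to a constant factor. As in the retrieval formulas of \cite{B06}, the sample is half-infinite. Let $\eta$ be the rate at which absorption damps the amplitude, $\gamma_0$ the rate at which the mode amplitude leaks through the input, and $v_g$ the group velocity. We study deep modes with a pronounced dip:
\begin{equation}
s\equiv\ln\frac{v_g}{4\gamma_0l_{loc}}\to\infty,\qquad |\ln(\gamma_0/\eta)|\le\mathrm{const}.
\label{regime}
\end{equation}
From now on $v_g=l_{loc}=1$. Weak scattering is described by the standard equations \cite{Ber,Asch} for the forward and backward amplitudes at the complex frequency $z=\omega+i\gamma$,
\begin{equation}
dA=izA\,dx+B\circ dW,\qquad dB=-izB\,dx+A\circ d\bar W,\qquad x\ge0 .
\label{model}
\end{equation}
Here $W$ is a complex Brownian motion, $dW\,d\bar W=dx$, and $\circ$ denotes the Stratonovich product. The flux $J=|A|^2-|B|^2$ and the intensity $I=|A|^2+|B|^2$ obey $dJ=-2\gamma I\,dx$. For $\gamma>0$ exactly one ratio $r(x,z)=B/A$ stays in the unit disk at all $x$. The reflection amplitude $r(z)=r(0,z)$ is analytic, and the measured spectrum is $r(\omega+i\eta)=\sqrt R\,e^{i\theta}$.

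If $(A,B)$ solves Eq.~(\ref{model}) at $z$, then $(\bar B,\bar A)$ solves it at $\bar z$. Each zero $z_j=\omega_j+i\gamma_j$ of $r$ thus corresponds to a quasi-mode with frequency $\omega_j$ and leakage rate $\gamma_j$. Its dip has half-width $\eta+\gamma_j$, and $\gamma_j=\eta$ is critical coupling. We write $c=4\gamma$ and $u=-\ln c$ for any $z$. The mode to be located has $z_j=z_0$, so that $u_0=s$, and its position is
\begin{equation}
x_c=\int_0^\infty xI\,dx\Big/\int_0^\infty I\,dx=\frac1{J(0)}\int_0^\infty J\,dx ,
\label{xc}
\end{equation}
with $I$ and $J$ taken at $z_0$. Errors are averaged over all modes, in all samples, that have the given $z_0$. Up to an additive constant, the rule of \cite{B06} is $x_c\simeq s$.

The algorithm proposed here is
\begin{equation}
\hat x=\frac1{2\pi}\int\varphi(\omega-\omega_0)\,\frac{d\theta}{d\omega}\,d\omega,\qquad
\varphi(\Delta)\simeq\Phi(\Delta)\equiv2\int_0^\infty\frac{\cos\Delta t}{2+t}\,dt .
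\label{alg}
\end{equation}
The function $\Phi$ is positive, with $\int\Phi=\pi$ and $\int\Phi^2=2\pi$. It behaves as $-2\ln|\Delta|$ at small $\Delta$ and as $1/(2\Delta^2)$ at large $\Delta$. Thus $\hat x$ is $v_g/2$ times a weighted average of the group delay. Any window is admissible if
\begin{equation}
\int\varphi=\pi,\quad\int|\varphi|=O(1),\quad\sup|\varphi|=O(\ln s),\quad\int(\varphi-\Phi)^2=o(s^{-1/2}).
\label{window}
\end{equation}
For example, one may cap $\Phi$ at the height $\Phi(1/s)$, cut it off at $|\Delta|=\Omega$ with $s^{1/6}\ll\Omega\le s$, and spread the lost weight evenly over this band. We establish three statements.

(i) The variance of $x_c$ is $[2+o(1)]s$. No function of $\omega_0$, $\gamma_0$ and $\eta$, including the rule of \cite{B06}, has a smaller mean-square error.

(ii) The algorithm (\ref{alg}) has the mean-square error
\begin{equation}
\langle(\hat x-x_c)^2\rangle=[K+o(1)]\sqrt s,\qquad
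K=\Big(\frac2\pi\Big)^{3/2}\int\Phi^2\sqrt{1-C}\,d\Delta,\qquad
C(\Delta)=\int_0^\infty\frac{2\cos\Delta t}{(2+t)^2}\,dt .
\label{main}
\end{equation}
Since $C\ge0$, we have $K\le4\sqrt{2/\pi}$. A rough quadrature by hand gives $K\approx1.1$.

(iii) Let the spectrum be measured at all frequencies with additive complex Gaussian noise, $\langle n(\omega)\bar n(\omega')\rangle=\alpha^2\eta\,\delta(\omega-\omega')$, so that $\alpha\le1$ is the error per linewidth. If $\ln(1/\alpha)=o(\sqrt s)$, every estimate $\check x$ satisfies
\begin{equation}
\langle(\check x-x_c)^2\rangle\ge\Big[\frac{2-\sqrt2}{4}K+o(1)\Big]\sqrt s .
\label{lower}
\end{equation}
This remains true if $\check x$ may also use the exact $z_j$ of all modes with $u_j\le s+o(\sqrt s)$. Conversely, for $\alpha\le s^{-6}$ the accuracy (\ref{main}) is attained from the noisy data.

Statement (i) is what the known shape of the modes \cite{Shape} suggests; the new results are (ii) and (iii). They have a simple interpretation, which is not used in the proofs. The barrier in front of a mode contains other modes and, in the spirit of the Thouless formula \cite{Thouless}, each of them makes it more transparent. One mode at detuning $\Delta$ raises the mean logarithm of the transmittance by $\Phi(\Delta)$. The phase winds by $2\pi$ at each mode with $\gamma_j>\eta$, so Eq.~(\ref{alg}) adds up these contributions. It miscounts only about $\sqrt s$ modes, whose order in width differs from their order in depth, and this gives an error $s^{1/4}$.

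We begin the derivation with the slab $[0,x]$. Take the solution with $(A,B)=(0,1)$ at $x=0$. Then $1/B$ is the transmission amplitude of the slab, and $\rho(x,z)=A/B$ is its reflection amplitude from the right. In It\^o form,
\begin{equation}
d\rho=(2iz-1)\rho\,dx+dW-\rho^2d\bar W,\qquad
\ln|B|^2=(1+c/2)x+M,\qquad M=2\,\mathrm{Re}\int_0^x\rho\,d\bar W .
\label{rho}
\end{equation}
The martingale $M$ has quadratic variation $d[M]=2|\rho|^2dx$. For $V=1/(1-|\rho|^2)$, It\^o's formula gives $d\ln V=(1+c-cV)dx+dM$. With $G=(1+c)x+M$ and $U=1/(cV)$, this integrates to
\begin{equation}
U(x)=U(y)\,e^{G(y)-G(x)}+\int_y^xe^{G(y')-G(x)}dy',\qquad U(0)=e^{u}.
\label{U}
\end{equation}
At $\omega=0$ the generator of $\rho$, in terms of $Y=V-1$ and $\phi=\arg\rho$, is $e^{cY}\partial_YY(1+Y)e^{-cY}\partial_Y+a(Y)\partial_\phi^2$ with $a>0$. The diffusion is therefore reversible. In its stationary law $\phi$ is uniform and $Y$ is exponential with mean $1/c$. This is also the known law of $r(z)$ \cite{PK}, so that $R(z)=|r(z)|^2$ obeys $\langle(1-R)^2\rangle\le c$ and $\langle R^2\rangle\le2/c^2$. Other values of $\omega$ follow from the gauge change $dW\to e^{2i\omega x}dW$.

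Two solutions $\rho,\rho_*$ of Eq.~(\ref{rho}) with different initial values obey $d\ln(\rho-\rho_*)=(2iz-1)dx-(\rho+\rho_*)d\bar W$. The real part of the last term has variance at most $2\,dx$. Hence $\langle|\rho-\rho_*|^{1/2}\rangle\le\sqrt2e^{-x/4}$, and
\begin{equation}
\langle|\rho-\rho_*|^2\rangle\le4e^{-x/4}.
\label{forget}
\end{equation}
We also use the two-frequency moments, which are known \cite{Ber,Asch} to have the form
\begin{equation}
\big\langle[\rho(x,z)\overline{\rho(x,w)}]^n\big\rangle=\int_0^\infty e^{i(z-\bar w)t}p_n(x,t)\,dt,\qquad
0\le p_n(x,t)\uparrow\frac{d}{dt}\Big(\frac t{2+t}\Big)^n\quad(x\to\infty).
\label{moments}
\end{equation}
They give $\langle|\rho(x,\omega+i\gamma)-\rho(x,\omega)|^2\rangle=O(\gamma)$ uniformly in $x$. Summing the series of the logarithm, we also find that in the stationary state
\begin{equation}
\big\langle\ln|1-\rho(z)\overline{\rho(w)}|^2\big\rangle=-\Phi_a(\Delta),\qquad
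\Phi_a(\Delta)\equiv2\int_0^\infty\frac{e^{-at}\cos\Delta t}{2+t}\,dt\ge0,\qquad z-\bar w=\Delta+ia .
\label{log}
\end{equation}

The main tool is an operation that adds one mode to a sample. Let $q(x)$ be the stationary solution of Eq.~(\ref{rho}) at a point $z_1$, let $V$ and $U$ refer to $q$, and define a new medium by
\begin{equation}
dW'=dW-c_1qV\,dx .
\label{new}
\end{equation}
Then $W'$ is again a Brownian motion, $q(x)$ is independent of its increments before $x$, and $r'(x,z_1)=\bar q(x)$. (Primes refer to the medium $W'$.) This is an analogue of the Brownian Burke theorem of O'Connell and Yor \cite{OY}. To prove it, take $\omega_1=0$ and solve the Stratonovich equation $dq=-2\gamma_1q\,dx+dW-q^2\circ d\bar W$ for the noise:
\[
dW=d\Xi+2\gamma_1qV\,dx,\qquad dW'=d\Xi-2\gamma_1qV\,dx,\qquad d\Xi=\frac{1}{1-|q|^4}\circ(dq+q^2d\bar q).
\]
Reversal of the path changes the sign of $d\Xi$. Thus $-dW'$ is the noise that drives the reversed path, and reversibility gives the first two claims. Moreover, $dq=2\gamma_1q\,dx+dW'-q^2\circ d\bar W'$ is the conjugate of the equation for $r'(x,z_1)$. Since $|q|<1$, the third claim follows.

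Consequently, to condition a sample on $r(z_1)=0$, one takes an unconditioned $W$ and applies Eq.~(\ref{new}) with $q(0)=0$, that is, with $q=\rho(x,z_1)$. We denote the resulting sample by $W^{z_1}$.

The fields in the two media are related by a Darboux transformation \cite{MS}. Let $\Pi=V(1,\bar q)^T(1,-q)$ be the projector onto $(1,\bar q)$ along $(q,1)$. Then
\begin{equation}
\mathcal D=\Pi+b\,(1-\Pi),\qquad b=\frac{z-z_1}{z-\bar z_1},
\label{Darboux}
\end{equation}
maps solutions in $W$ to solutions in $W'$. Indeed, write Eq.~(\ref{model}) as $d\Psi=L\circ\Psi$, and put $P=(z-\bar z_1)\mathcal D=z-z_1+2i\gamma_1\Pi$ and $E=dP+PL-L'P$. The terms of $E$ quadratic in $z$ cancel, and the linear ones cancel by Eq.~(\ref{new}), so $E$ is independent of $z$. At $z=z_1$, $P$ annihilates a solution directed along $(q,1)$, hence so does $E$. At $z=\bar z_1$ the same holds for $(1,\bar q)$. Thus $E=0$.

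The vector $a_+(1,\bar q)+a_-(q,1)$ carries the flux $(|a_+|^2-|a_-|^2)/V$, and $\mathcal D$ multiplies $a_-$ by $b$, with $|b|<1$. Positive flux is therefore preserved. For $q(0)=0$ this gives
\begin{equation}
r'(z)=b(z)\,r(z),
\label{br}
\end{equation}
so one zero is added and all others stay in place. Applying $\mathcal D/b$ to the slab solution $B(\rho,1)$, we obtain
\begin{equation}
\frac{B'}B=\frac{1-\bar q\rho}{1-\bar q\rho'}=1+\frac{i\bar q(\rho-q)}{2(z-z_1)U},\qquad
\frac B{B'}=1-\frac{i\bar q(\rho'-q)}{2(z-\bar z_1)U}.
\label{ratio}
\end{equation}
The change $D=\ln|B'/B|^2$ is thus bounded by
\begin{equation}
|D|\le2\ln\Big(1+\frac1{|z-z_1|\,U}\Big).
\label{Dbound}
\end{equation}

Its stationary mean can be found exactly. Let $W$ extend to $-\infty$, so that $q$ and $\rho$ are stationary, and define $\rho'$ and $D$ by Eq.~(\ref{ratio}). The Schwarz--Pick inequality gives $|\rho-q|\le|b|\,|1-\bar q\rho|$, and hence $|\rho'|\le1$ at all $x$. So $\rho'$ is the stationary amplitude of $W'$, and depends only on the earlier increments of $W'$. It is then independent of $q$, whose phase is uniform, and $\langle\ln|1-\bar q\rho'|\rangle=0$. By Eq.~(\ref{log}),
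\begin{equation}
\langle D\rangle_{st}=-\Phi_{\gamma+\gamma_1}(\omega-\omega_1).
\label{Dmean}
\end{equation}

Next we turn to sums over modes. The probability density of $r(z)$ at zero is $c/\pi$. By Eq.~(\ref{br}), $|dr'/dz|^2=R(z_1)/4\gamma_1^2$ at the added zero. The Kac--Rice formula \cite{AW} therefore gives, for any integrable $F$,
\begin{equation}
\Big\langle\sum_jF(z_j,W)\Big\rangle=\int\big\langle R(z)F(z,W^z)\big\rangle\,d\mu,\qquad d\mu=\frac{d\omega\,d\gamma}{\pi\gamma}=\frac{d\omega\,du}\pi .
\label{sum}
\end{equation}
Identities of this form are familiar for Gibbs point processes \cite{NZ}. As a check, the density of modes $\langle R\rangle\,d\mu$ coincides with that found in \cite{FM}. For a function $f(z)$, define
\[
Z(f)=\sum_jf(z_j)-\int fR\,d\mu .
\]
Equation (\ref{sum}) gives $\langle Z\rangle=0$ and, for any functional $F(W)$,
\begin{equation}
\langle FZ(f)\rangle=\int f(z)\,\big\langle R(z)[F(W^z)-F(W)]\big\rangle\,d\mu .
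\label{parts}
\end{equation}
Taking $F=Z$ and using Eq.~(\ref{br}), we get
\[
\langle Z^2\rangle=\int f^2\langle R\rangle d\mu+\frac4{\pi^2}\iint\frac{f(z_1)f(z_2)\langle R(z_1)R(z_2)\rangle}{|z_1-\bar z_2|^2}\,d^2z_1\,d^2z_2 .
\]
Suppose that $\int|f|\,d\omega$ and $\int f^2d\omega$ are bounded uniformly in $\gamma$. Put $k(\gamma)=\min(1,1/\gamma)$. By Young's inequality the last term is at most a constant times $\iint k(\gamma_1)k(\gamma_2)(\gamma_1+\gamma_2)^{-1}d\gamma_1d\gamma_2<\infty$. Also, the standard deviation of $R/\gamma$ is $O(\min(\gamma^{-1/2},\gamma^{-2}))$, which is integrable in $\gamma$. With $\|\cdot\|$ denoting the root mean square, we conclude that
\begin{equation}
\|Z(f)\|^2=\int f^2\langle R\rangle\,d\mu+O(1),\qquad
\Big\|\sum_jf(z_j)-\Big\langle\sum_jf(z_j)\Big\rangle-Z(f)\Big\|=O(1).
\label{var}
\end{equation}

We can now find where the mode is. By Eq.~(\ref{sum}), a sample with a mode at $z_0$ is $W^{z_0}$, with $W$ weighted by $R(z_0)/\langle R(z_0)\rangle$. Since $\|1-R(z_0)\|\le e^{-s/2}$, the weight may be dropped for all quantities whose moments grow at most as powers of $s$. This will be the case throughout, so averages below are over the unconditioned $W$. Introduce the auxiliary scales
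\[
h=\ln^2s,\qquad\varepsilon=e^{-h^2},\qquad m=h^3 .
\]
We call a quantity \textit{negligible} if it is smaller than every power of $1/s$. We say that something holds \textit{typically} if it fails with negligible probability. Such failures do not affect our averages. The martingale theorems used below can be found in \cite{RY}.

Because $d[M]\le2\,dx$, the probability that $\pm M(y)-y/2$ ever exceeds $a$ is at most $e^{-a/2}$. Restarting at each integer point, we find that for any given $z$, typically
\begin{equation}
|M(y)-M(x)|\le|y-x|/2+h\qquad(x\le4s,\ y\ge0).
\label{reg}
\end{equation}
For $\gamma\le\varepsilon$ and $x\le4s$, Eq.~(\ref{U}) then gives
\begin{equation}
\max\big(e^{-h-2},e^{u-G}\big)\le U\le e^{u-G}+2e^h .
\label{Ubounds}
\end{equation}
As $1-|\rho|^2=cU$, it follows that $[M]=2x+O(h)$. In the same range, $G(x,\omega+i\gamma)-G(x,\omega)$ is negligible uniformly in $x$, by Doob's inequality and the estimate after Eq.~(\ref{moments}).

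The mode of $W^{z_0}$ has $B/A=\overline{\rho(x,z_0)}$, so that $I=(2V-1)J$. From $dJ=-2\gamma_0I\,dx$ and Eq.~(\ref{U}),
\begin{equation}
\frac{J(x)}{J(0)}=e^{c_0x/2}\Big[1+\int_0^xe^{G(y,z_0)-s}dy\Big]^{-1}.
\label{flux}
\end{equation}
Let $T$ be the first point at which $G(x,z_0)=s$. By Eq.~(\ref{reg}), the ratio (\ref{flux}) differs from a unit step at $T$ by at most $e^{O(h)-|x-T|/2}$, up to a negligible term for $x<T$. Thus almost all the energy of the mode lies within $O(h)$ of $T$, and typically $x_c=T+O(h)$. In any sample, $T$ and $x_c$ are at most a constant times $s+\sup_x(-M-x/2)$, which controls their moments.

It is convenient to replace $T$ by a nearby quantity. Put $\zeta=\omega_0+i\varepsilon$. Let $\sigma$ be the first point at which $G(x,\zeta)=s$, or $3s$ if that is smaller. Define
\begin{equation}
\tau=\sigma+2m,\qquad\tilde x=s-M(\tau,\zeta).
\label{proxy}
\end{equation}
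Typically $\sigma=T+O(h)$, and $T=s-M(T,z_0)$ up to a negligible term. Hence $\|T-\tilde x\|^2\le2\langle|\tau-T|\rangle+o(1)=O(m)$. Optional stopping gives $\langle\sigma\rangle=s+o(1)$ and
\begin{equation}
\langle\tilde x\rangle=s,\qquad\|\tilde x-s\|^2=\langle[M](\tau)\rangle=2s+O(m),\qquad\|x_c-\tilde x\|=O(\sqrt m).
\label{first}
\end{equation}
This proves (i).

The central step is to find how another mode shifts $\tilde x$. Let it be at $z_1$, with $u_1\ge m$, and put $\Delta=\omega_1-\omega_0$ and $g=G(\sigma,\omega_1)$. We claim that, uniformly in $z_1$ and up to a negligible term,
\begin{equation}
\big\langle\tilde x(W^{z_1})-\tilde x(W)\big\rangle=\Phi_\varepsilon(\Delta)\,\mathrm{Prob}(g>u_1)+O(h^2)\,\mathrm{Prob}(|g-u_1|\le5m).
\label{shift}
\end{equation}
At the frequency $\zeta$ we have $M'=M+D$. The points $\sigma'$ and $\tau'$, defined for $W^{z_1}$, are bounded stopping times of $W$, so the left side equals $-\langle D(\tau')\rangle$. By Eq.~(\ref{Dbound}), $|D|\le2\ln(1+2/\varepsilon U)$, with $U$ taken at $z_1$. The moments of $\ln(1+1/U)$ are controlled, through Eq.~(\ref{U}), by the oscillation of $M$ over a unit length. Equations (\ref{reg}) and (\ref{Ubounds}) show that typically
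\[
D=O(h^2),\qquad\sigma'=\sigma+O(h^2),\qquad G(\sigma',z_1)=g+O(h^2).
\]
If $g<u_1-5m$, then $G(\tau',z_1)<u_1-m$. Hence $U(\tau')\ge e^m$, and $D(\tau')$ is negligible.

Now consider the event $\mathcal A=\{G(\sigma',z_1)>u_1\}$, which is decided at $\sigma'$. Start there an independent stationary pair $(q_*,\rho_*)$ at the frequencies $(z_1,\zeta)$, and let it evolve in the same medium $W$. The corresponding $D_*(\tau')$ is independent of $\mathcal A$. By Eq.~(\ref{Dmean}), its mean is $-\Phi_{\varepsilon+\gamma_1}(\Delta)$, which differs from $-\Phi_\varepsilon(\Delta)$ by at most the negligible amount $2\gamma_1/\varepsilon$.

It remains to compare $D$ with $D_*$ on $\mathcal A$. By Eq.~(\ref{forget}) and Doob's inequality, $|q-q_*|$ and $|\rho-\rho_*|$ at $\tau'$ are typically below $e^{-m/10}$. So is the difference between the increments of $G(\cdot,z_1)$ and $G_*(\cdot,z_1)$ anywhere in $[\sigma'+m,\tau']$. At $y=\sigma'+m$, both $U$ and $U_*$ are typically below $3e^h$, the first by Eq.~(\ref{Ubounds}) and the second by the stationary law. Equation (\ref{U}), with this $y$ and $x=\tau'$, then gives $|U-U_*|\le e^{-m/10+O(h)}$ and $U,U_*\ge e^{-O(h)}$. The two values of $B'/B$ in Eq.~(\ref{ratio}) therefore differ by at most $e^{-m/10+O(h^2)}$, while both exceed $e^{-O(h^2)}$ in modulus. So $D-D_*$ is negligible on $\mathcal A$.

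Finally, $\mathcal A$ typically differs from $\{g>u_1\}$ only when $|g-u_1|\le5m$. In this range we use $D=O(h^2)$ and $\Phi_\varepsilon=O(h^2)$. This proves Eq.~(\ref{shift}).

Take $f=\Phi_\varepsilon(\Delta)\chi(\Delta,u)$, where $0\le\chi\le1$ and $\chi$ vanishes unless $m\le u\le2s$. In this range $1-R$ is negligible. Since $\int\mathrm{Prob}(|g-u|\le5m)\,du=10m$, Eqs.~(\ref{parts}), (\ref{var}) and (\ref{shift}) yield
\begin{equation}
\langle\tilde xZ(f)\rangle=\int\Phi_\varepsilon^2\,\chi\,\mathrm{Prob}(g>u)\,d\mu+O(h^2m),\qquad
\|Z(f)\|^2=\int\Phi_\varepsilon^2\chi^2d\mu+O(1).
\label{cov}
\end{equation}

To evaluate these integrals we need the law of $g$. Up to a negligible term, $s-g=M(\sigma,\omega_0)-M(\sigma,\omega_1)$. This martingale has quadratic variation $2\int_0^\sigma|\rho(\omega_0)-\rho(\omega_1)|^2dx$. By Eq.~(\ref{moments}) the mean of the integrand tends to $2[1-C(\Delta)]$, and by Eq.~(\ref{forget}) its correlations decay exponentially. Since $\sigma/s\to1$, the martingale central limit theorem shows that
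\begin{equation}
(g-s)/\sqrt s\ \text{ tends to a centered Gaussian of standard deviation }\ S(\Delta)=2\sqrt{1-C(\Delta)} .
\label{CLT}
\end{equation}
Its second moment is bounded uniformly in $\Delta$ and $s$, which justifies the passages to the limit below.

Let $f_0$ correspond to $\chi=1$ for $m\le u\le s$ and $\chi=0$ otherwise. We have $\int_m^s\mathrm{Prob}(g>u)\,du=s-\langle(s-g)_+\rangle+O(m)$, and $\int\Phi_\varepsilon^2$ differs negligibly from $2\pi$. When Eqs.~(\ref{first}) and (\ref{cov}) are combined, the terms of order $s$ cancel:
\begin{equation}
\|\tilde x-s-Z(f_0)\|^2=\frac2\pi\int\Phi_\varepsilon^2\,\langle(s-g)_+\rangle\,d\Delta+O(h^2m)=[K+o(1)]\sqrt s .
\label{cancel}
\end{equation}
In the last step we used $\langle(s-g)_+\rangle/\sqrt s\to S/\sqrt{2\pi}$.

To complete the proof of (ii), we show that $s+Z(f_0)$ is what the algorithm measures. Let $b_j$ be the factor $b$ of Eq.~(\ref{Darboux}) for the zero $z_j$. The function $\ln|r|-\sum_j\ln|b_j|$ is harmonic and lies between $\ln|r|$ and $0$. Its mean is independent of $\omega$, hence linear in $\gamma$. But $\langle\ln|r|\rangle$ vanishes as $\gamma\to0$ and is $O(\ln\gamma)$ at large $\gamma$, so the function is zero. The group delay is therefore a sum of Lorentzians $\mathcal P_a(\Delta)=a/[\pi(\Delta^2+a^2)]$, as in \cite{CAF}, and
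\begin{equation}
\hat x=\sum_jf(z_j),\qquad f(\omega+i\gamma)=\tfrac12\big[\varphi*(\mathcal P_{\gamma-\eta}+\mathcal P_{\gamma+\eta})\big](\omega-\omega_0).
\label{f}
\end{equation}
The term of the mode $z_0$ itself is $O(\ln s)$, and the other zeros are those of $W$.

For $\gamma>\eta$ the kernel convolved with $\varphi$ is a probability density of width at most $2\gamma$. For $\gamma<\eta$ it has zero integral and $L^1$ norm $O(\gamma/\eta)$. Consequently,
\[
\langle\hat x\rangle=\int_{u<-\ln4\eta}\langle R\rangle\,du+O(\ln s)=s+O(\ln s).
\]
The higher moments of $\hat x$ are polynomial in $s$. This follows by iterating Eq.~(\ref{sum}), since adding a mode only decreases $R$.

Consider now $\int(f-f_0)^2\langle R\rangle d\mu$. The region $u<m$ contributes $O(m)$, and the region $u>s-O(1)$ contributes $O(1)$. In between, $\int(f-f_0)^2d\omega=o(s^{-1/2})$, by Eq.~(\ref{window}) and because $\int(\Phi-\Phi_a)^2=O(a)$. The total is $o(\sqrt s)$. Equation (\ref{var}) then gives $\|\hat x-s-Z(f_0)\|=o(s^{1/4})$. Together with Eqs.~(\ref{first}) and (\ref{cancel}), this proves (ii).

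The limit (\ref{lower}) is set by modes that lie in front of the target but are too narrow to be seen. We may confine $\check x$ to $[0,s^2]$, which cannot increase its error by more than a negligible amount. Choose $a_0=o(\sqrt s)$ with $a_0\ge\ln(1/\alpha)+h$, such that all exactly known modes have $u_j\le s+a_0$. Adding a mode with $u_1>s+a_0$ leaves the known $z_j$ unchanged. By Eq.~(\ref{br}), it changes the spectrum by a function of squared norm at most
\[
\int|b(\omega+i\eta)-1|^2d\omega\le4\pi\gamma_1^2/\eta .
\]
The law of the noisy data thus changes in total variation by $O(\gamma_1/\alpha\eta)$, which is negligible. Apply Eq.~(\ref{parts}) to the noise average of $\check x$. It shows that $\langle\check xZ(f)\rangle$ is negligible for every $f=\Phi_\varepsilon\chi$ supported on such modes. The Cauchy--Schwarz inequality now gives
\[
\|\tilde x-\check x\|^2\ge\frac{\langle\tilde xZ(f)\rangle^2}{\|Z(f)\|^2}-o(1).
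\]
Choose $\chi=Q[(u-s)/(S\sqrt s)]$ for $s+a_0<u\le2s$, where $Q$ is the tail of the standard normal law. By Eqs.~(\ref{cov}) and (\ref{CLT}), both $\langle\tilde xZ\rangle$ and $\|Z\|^2$ are asymptotic to
\[
\frac{\sqrt s}\pi\int\Phi^2S\,d\Delta\int_0^\infty Q^2(y)\,dy
=\frac{\sqrt s}{\pi}\,\frac{1-2^{-1/2}}{\sqrt{2\pi}}\int\Phi^2S\,d\Delta=\frac{2-\sqrt2}4K\sqrt s .
\]
With Eq.~(\ref{first}) this proves Eq.~(\ref{lower}). The root-mean-square error can thus be lowered by at most the factor $2/\sqrt{2-\sqrt2}<2.62$.

The algorithm itself is insensitive to errors in the phase. The window described after Eq.~(\ref{window}) has total variation $O(\ln s)$. Integrating Eq.~(\ref{alg}) by parts, we see that any bounded error in the unwrapped phase changes $\hat x$ by only $O(\ln s)$.

For the noise of statement (iii), put $\eta_1=2\max(\eta,\gamma_0)$ and convolve the data with $\mathcal P_{\eta_1-\eta}$. The signal becomes $b_0r(\omega+i\eta_1)$, where $|b_0|\ge1/3$ and $r$ refers to $W$. The noise becomes a smooth Gaussian process of variance below $\alpha^2$. The band contains $e^{O(s)}$ of its correlation lengths, so it typically stays below $s\alpha$. The phase error is then less than $\pi/6$, unless $|r|<\beta\equiv6s\alpha$ somewhere in the band. In that case the bound $|dr/dz|\le1/(2\eta_1)$ implies that $|r|<2\beta$ on an interval of length $2\eta_1\beta$. The mean length of the set $\{|r|<2\beta\}$ in the band is $O(s\eta_1\beta^2)$, so this has probability $O(s\beta)$. For $\alpha\le s^{-6}$, with the estimate confined to $[0,s^2]$, it adds $O(1)$ to the mean-square error. Statement (ii), applied with the loss $\eta_1$, completes the proof of (iii).

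These results are asymptotic and have not been tested numerically or experimentally. The corrections contain powers of $\ln s$, which we have not tried to optimize. We therefore make no quantitative claim for depths of a few localization lengths, such as those measured in \cite{B06}. Finite samples, strong scatterers and the best constant between Eqs.~(\ref{main}) and (\ref{lower}) remain open.

To summarize, a reflection spectrum carries much more information on the position of a localized mode than the dip of that mode does. The neighboring resonances reveal the transparency of the barrier in the particular sample, and a single weighted average of the group delay extracts it. Equation (\ref{alg}) requires neither the linewidth nor the absorption rate, and $l_{loc}$ enters only through the width of the window. It reduces the error in the position from $(2x_cl_{loc})^{1/2}$ to $K^{1/2}x_c^{1/4}l_{loc}^{3/4}$. Modes hidden by absorption prevent any further improvement of the exponent.

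\end{document}
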